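\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\oc}[1]{\bot_{#1}}
\newcommand{\f}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Gleason theorem for pre-Hilbert spaces]{A Gleason theorem for the lattice of orthogonally closed subspaces of a pre-Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be any real or complex pre-Hilbert space of dimension at least three, with completion $H$. We prove that every finitely additive state on the lattice $\f(S)$ of orthogonally closed subspaces of $S$ is induced by a state on $B(H)$. When $S$ has an orthonormal basis, the states on $B(H)$ that occur are exactly those vanishing on all closed subspaces that meet $S$ trivially. It follows that $\f(S)$ has no state at all if $S$ is separable and not barrelled. Thus Pt\'ak's question, whether a finitely additive state on $\f(S)$ forces completeness, has an affirmative answer for the usual sequence and function spaces. We also show that the state spaces of $\f(S)$, for $S$ separable, complex and incomplete, are precisely the closed faces of the state space of the Calkin algebra.
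\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is probability theory on the lattice $\f(S)$ of orthogonally closed subspaces of a pre-Hilbert space $S$ \cite{AmAr, HaPt, DvNePu, ChPt, ChDv1, ChDv2, BuCh, BCW}. For a complete $S$ the states on $\f(S)$ are described by Gleason's Theorem and its finitely additive version. For an incomplete $S$ the literature contains several theorems that exclude states with additional properties, and a description of the states for one special class, the strongly dense spaces. To our knowledge no $S$ was known for which $\f(S)$ is stateless.

We describe the states on $\f(S)$ for every $S$ of dimension at least three: they all come from positive linear functionals on the bounded operators of the completion. For spaces with an orthonormal basis this gives a geometric condition that is necessary and sufficient for a state to exist. We deduce that there is no state when $S$ is, for instance, $c_{00}$, $C[0,1]$, the Schwartz space or the domain of an unbounded self-adjoint operator on $\ell_2$. We also determine all the state spaces that arise in the separable complex case. These results make up Theorem \ref{main}.

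\subsection{States on operator algebras}

Let $H$ be a real or complex Hilbert space and $B(H)$ its algebra of bounded operators. For $A\subseteq H$ we write $P_A$ for the projection onto the closed linear span of $A$. A \emph{state} on a unital $*$-algebra of operators is a linear functional $\varphi$ satisfying $\varphi(I)=1$, $\varphi(T^*)=\overline{\varphi(T)}$ and $\varphi(T^*T)\ge0$. The states on $B(H)$ form a convex set which is compact in the weak$^*$ topology, and by the spectral theorem each of them is determined by its values on projections. If $P$ is a projection with $\varphi(P)=1$, the Cauchy--Schwarz inequality gives $\varphi(T)=\varphi(PTP)$ for every $T$. A state is \emph{singular} if it vanishes on the compact operators. So the singular states are the states of the Calkin algebra.

We need the following case of the generalized Gleason Theorem. It rests on \cite{Gl}, and is contained in the work of Christensen and Yeadon \cite{Ch, Ye} for complex scalars (see also \cite{Ha}) and in that of Bunce and Wright on JBW-algebras \cite{BuWr1, BuWr2} for real scalars.

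\begin{thm}\label{gleason}
Let $(B_i)$ be a family of finite dimensional Hilbert spaces, each of dimension at least $3$, and let $\mathcal M$ be the algebra of bounded families $(T_i)$ with $T_i\in B(B_i)$. Let $m$ be a $[0,1]$-valued function on the projections of $\mathcal M$ such that $m(I)=1$ and $m(p+q)=m(p)+m(q)$ whenever $pq=0$. Then $m$ extends to a state on $\mathcal M$.
\end{thm}

The next result, due to Effros \cite{Ef} and Prosser \cite{Pr}, is used only for the last part of the Main Theorem.

\begin{thm}\label{faces}
Let $\Phi$ be a weak$^*$-closed face of the state space of a complex unital $C^*$-algebra, and let $\mathcal N:=\{T:\varphi(T^*T)=0\ \forall\varphi\in\Phi\}$. Then every state $\varphi$ with $\varphi(T^*T)=0$ for all $T\in\mathcal N$ belongs to $\Phi$.
\end{thm}

\subsection{Pre-Hilbert spaces}

Throughout, $S$ is a nonzero real or complex pre-Hilbert space and $H$ is its completion. For $A\subseteq H$ let $A^{\oc H}$ be its orthogonal complement in $H$, and let $A^{\oc S}:=A^{\oc H}\cap S$. For linear subspaces $A\subseteq B$ let $B\ominus A:=B\cap A^{\oc H}$. Spans and sums of subspaces are algebraic unless a closure is indicated, closures are taken in $H$, and $\oplus$ denotes a sum with orthogonal terms. We say that a closed linear subspace $K$ of $H$ \emph{avoids} $S$ if $K\cap S=\{0\}$.

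Let $X$ be an orthonormal system in a linear subspace $M\subseteq S$. It is a \emph{maximal orthonormal system (MONS)} of $M$ if $X^{\oc S}\cap M=\{0\}$, and an \emph{orthonormal basis (ONB)} of $M$ if its span is dense in $M$. A MONS always exists. An ONB exists when $M$ is separable, but not in general (see \cite{BCW1}).

The first two lemmas are standard.

\begin{lem}\label{dense}
If $F\subseteq H$ is a finite dimensional linear subspace, then $F^{\oc S}$ is dense in $F^{\oc H}$.
\end{lem}
\begin{proof}
The space $P_FS$ is dense in $F$, hence equal to $F$. Choose a linear map $R:F\to S$ such that $P_FR$ is the identity on $F$. If $x_n\in S$ and $x_n\to x\in F^{\oc H}$, then the vectors $x_n-RP_Fx_n\in F^{\oc S}$ converge to $x$.
\end{proof}

\begin{lem}\label{components}
The union of finitely many orthonormal systems in $H$ can be partitioned into pairwise orthogonal countable sets.
\end{lem}
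\begin{proof}
Join two vectors of the union if they are not orthogonal. By Bessel's inequality every vertex of this graph has countably many neighbours. The connected components form the required partition.
\end{proof}

Amemiya and Araki \cite{AmAr} exploited orthonormal systems in $S$ that are orthogonal to a prescribed vector of $H$. An infinite dimensional subspace $K$ of $H$ cannot take the place of that vector, since $K^{\oc S}$ need not be dense in $K^{\oc H}$. The difficulty disappears once $K$ is cut in two.

\begin{prop}\label{split}
Suppose that $S$ has an ONB. Every closed linear subspace $K$ of $H$ can be written as $K=K_0\oplus K_1$, where $K_i$ is closed and $K_i^{\oc H}$ has an ONB $X_i$ contained in $S$. In particular,
\begin{equation}\label{e:split}
P_K=(I-P_{X_0})+(I-P_{X_1}).
\end{equation}
\end{prop}
\begin{proof}
First let $H$ be separable, with a dense sequence $(h_l)_{l\ge1}$. We construct finite dimensional subspaces $\{0\}=F_1\subseteq F_2\subseteq\cdots$ of $K$, and write $D_m:=F_{m+1}\ominus F_m$. Given $F_1,\dots,F_n$, let $G_n$ be the sum of those $D_m$ for which $m<n$ and $n-m$ is odd. By Lemma \ref{dense} there are vectors
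\[v_{n,l}\in G_n^{\oc S}\quad\text{with}\quad\Vert v_{n,l}-(I-P_{G_n})h_l\Vert<1/n\qquad(l\le n).\]
Put $F_{n+1}:=F_n+\spn\{P_Kv_{n,l},\,P_Kh_l:l\le n\}$.

For $i=0,1$ let $K_i$ be the closure of the sum of all $D_m$ with $m\equiv i\pmod 2$. As $\bigcup_nF_n$ is dense in $K$, we have $K=K_0\oplus K_1$. Let $m\equiv i$ and $n\not\equiv i\pmod2$. If $m<n$, then $v_{n,l}\perp D_m$ because $D_m\subseteq G_n$. If $m>n$, the same holds because $D_m\subseteq K\ominus F_{n+1}$ and $P_Kv_{n,l}\in F_{n+1}$. So $v_{n,l}\in K_i^{\oc S}$. When $n\to\infty$ through the integers $n\not\equiv i$, the spaces $G_n$ increase to a dense subspace of $K_i$, and therefore $v_{n,l}\to(I-P_{K_i})h_l$. Hence $K_i^{\oc S}$ is dense in $K_i^{\oc H}$, and we take for $X_i$ an ONB of $K_i^{\oc S}$.

In general, let $E$ be an ONB of $S$ and $Y$ an ONB of $K$. Partition $E\cup Y$ into sets $Z_\alpha$ as in Lemma \ref{components}. Then $H$ is the Hilbert sum of the separable spaces $H_\alpha:=\overline{\spn}\,Z_\alpha$, the space $\spn(E\cap Z_\alpha)$ is dense in $H_\alpha$, and $K$ is the Hilbert sum of the spaces $\overline{\spn}\,(Y\cap Z_\alpha)\subseteq H_\alpha$. Apply the separable case in each $H_\alpha$ and sum over $\alpha$.
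\end{proof}

\section{States on the lattice of orthogonally closed subspaces}

The family $\f(S):=\{M\subseteq S:M=M^{\oc S\oc S}\}$ is a complete ortholattice under inclusion, with $M\vee N=(M+N)^{\oc S\oc S}$. It is the largest of the pre-Hilbert space logics of Buhagiar, Chetcuti and Weber \cite{BCW}, and it is orthomodular only when $S$ is complete \cite{AmAr}. A \emph{state} on $\f(S)$ is a function $s:\f(S)\to[0,1]$ such that $s(S)=1$ and
\[s(M\vee N)=s(M)+s(N)\quad\text{whenever }M\perp N.\]
We give the convex set of these states the topology of pointwise convergence.

Hamhalter and Pt\'ak \cite{HaPt} proved that a separable $S$ is complete if $\f(S)$ has a $\sigma$-additive state. In 1988 Pt\'ak asked whether a finitely additive state is enough, and this was conjectured to be so (see \cite{ChPt}). Completeness does follow if the state is regular \cite{DvNePu}, if it is nonzero on some finite dimensional subspace \cite{BuCh}, or if it is order continuous; the last condition is related to the order topology in \cite{BCW}. In the opposite direction, Chetcuti and Dvure\v censkij \cite{ChDv1, ChDv2} found counterexamples. They call an incomplete $S$ \emph{strongly dense} if only finite dimensional subspaces of $H$ avoid it; dense hyperplanes are of this kind. For such an $S$ they identified the states on $\f(S)$ with the singular states on $B(H)$. This leaves two questions: for which $S$ is there a state, and what are the states?

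For a state $\varphi$ on $B(H)$ define
\[s_\varphi:\f(S)\to[0,1]:M\mapsto\varphi(P_M).\]
This function need not be additive, since $M+N$ need not be dense in $M\vee N$. We therefore single out the states that satisfy a form of Parseval's identity.

\begin{defn}
Let $\Phi(S)$ be the set of states $\varphi$ on $B(H)$ such that
\begin{equation}\label{e:parseval}
\varphi(P_{X_1}+P_{X_2}+P_{X_3})=1
\end{equation}
whenever $M_1,M_2,M_3\in\f(S)$ are pairwise orthogonal, $M_1\vee M_2\vee M_3=S$, and $X_i$ is a MONS of $M_i$. (The empty set is the MONS of $\{0\}$.)
\end{defn}

The operator in \eqref{e:parseval} is a projection. So $\Phi(S)$ is a closed face, possibly empty, of the state space of $B(H)$.

\begin{prop}\label{easy}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item If $\varphi\in\Phi(S)$, then $s_\varphi$ is a state on $\f(S)$, and $s_\varphi(X^{\oc S\oc S})=\varphi(P_X)$ for every orthonormal system $X\subseteq S$.
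\item The map $\varphi\mapsto s_\varphi$ is injective on $\Phi(S)$.
\item If $\varphi$ is a state on $B(H)$ and $\varphi(P_K)=0$ for every $K$ avoiding $S$, then $\varphi\in\Phi(S)$.
\end{enumerate}
\end{prop}
\begin{proof}
{\rm(i)}~In the notation of the definition, $P_{X_i}\le P_{M_i}$ and $\sum_iP_{M_i}\le I$. So \eqref{e:parseval} gives $\varphi(P_{X_i})=s_\varphi(M_i)$ and $\sum_is_\varphi(M_i)=1$. For orthogonal $M,N\in\f(S)$, additivity follows by comparing the triples $(M,N,(M\vee N)^{\oc S})$ and $(M\vee N,\{0\},(M\vee N)^{\oc S})$. For the second assertion, note that $X$ is a MONS of $X^{\oc S\oc S}$ and use the triple $(X^{\oc S\oc S},X^{\oc S},\{0\})$.

{\rm(ii)}~Let $\varphi,\psi\in\Phi(S)$ and $s_\varphi=s_\psi$. By {\rm(i)}, $\varphi(P_X)=\psi(P_X)$ for every orthonormal system $X\subseteq S$. Let $E$ be a MONS of $S$. By Proposition \ref{split}, applied to the pre-Hilbert space $\spn E$, every projection below $P_E$ has the form $2P_E-P_{X_0}-P_{X_1}$ with orthonormal systems $X_0,X_1\subseteq S$. Hence $\varphi$ and $\psi$ agree on $P_EB(H)P_E$. Since $\varphi(P_E)=\psi(P_E)=1$, they are equal.

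{\rm(iii)}~We have
\[I-\sum_iP_{X_i}=\Bigl(I-\sum_iP_{M_i}\Bigr)+\sum_i(P_{M_i}-P_{X_i}).\]
The range of the first projection on the right avoids $S$ because $M_1\vee M_2\vee M_3=S$. The ranges of the other three avoid $S$ because $\overline{M_i}\cap S=M_i$ and $X_i$ is maximal in $M_i$.
\end{proof}

Our main result says, first of all, that there are no other states.

\begin{thm}[Main Theorem]\label{main}
Let $S$ be a real or complex pre-Hilbert space of dimension at least $3$, with completion $H$.
\begin{enumerate}[{\rm(i)}]
\item Every state on $\f(S)$ has the form $M\mapsto\varphi(P_M)$ for some state $\varphi$ on $B(H)$. More precisely, $\varphi\mapsto s_\varphi$ is an affine homeomorphism from $\Phi(S)$ onto the state space of $\f(S)$.
\item If $S$ has an ONB, the following conditions on a state $\varphi$ on $B(H)$ are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $s_\varphi$ is a state on $\f(S)$;
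\item $\varphi\in\Phi(S)$;
\item $\varphi(P_X)=1$ for every MONS $X$ of $S$;
\item $\varphi(P_K)=0$ for every closed linear subspace $K$ of $H$ that avoids $S$.
\end{enumerate}
In particular, every state on $\f(S)$ then comes from exactly one state on $B(H)$.
\item If $S$ is separable and $\f(S)$ has a state, then $S$ is barrelled.\footnote{A normed space is barrelled if and only if every pointwise bounded sequence of continuous linear functionals on it is norm bounded.}
\item Let $H$ be complex, separable and infinite dimensional. As $S$ ranges over the proper dense linear subspaces of $H$, the set $\Phi(S)$ ranges exactly over the closed faces, the empty one included, of the set of singular states on $B(H)$.
\end{enumerate}
\end{thm}

Before the proof we draw the consequences for Pt\'ak's question.

\begin{cor}\label{criterion}
Let $S$ have an ONB and dimension at least $3$. Then $\f(S)$ is stateless if and only if $H=K_1+\dots+K_n$ for finitely many closed linear subspaces $K_i$ that avoid $S$.
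\end{cor}
\begin{proof}
By parts {\rm(i)} and {\rm(ii)} and compactness, $\f(S)$ is stateless if and only if there are $K_1,\dots,K_n$ avoiding $S$ such that no state on $B(H)$ vanishes at $T:=\sum_iP_{K_i}$. For a positive operator $T$ this means that $T$ is invertible. Now $T=RR^*$, where $R:K_1\times\dots\times K_n\to H$ is the addition map, and $RR^*$ is invertible if and only if $R$ is onto.
\end{proof}

\begin{cor}\label{ptak}
Let $S$ be separable and contained in the range of a continuous, linear, non-surjective map from a Fr\'echet space into $H$. Then $\f(S)$ is stateless. In particular, a separable pre-Hilbert space $S$ that carries a finer Fr\'echet topology is complete if and only if $\f(S)$ has a state.
\end{cor}
\begin{proof}
The range $R$ of the map is dense in $H$. If $R$ were barrelled, then by the open mapping theorem it would be isomorphic to a quotient of a Fr\'echet space, hence complete and equal to $H$. So some unbounded sequence of continuous linear functionals on $H$ is pointwise bounded on $R$, and therefore on $S$. Now apply part {\rm(iii)}.
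\end{proof}

This covers $c_{00}\subseteq\ell_1\subseteq\ell_2$, and with it every space of countably infinite Hamel dimension. It also covers $C[0,1]$ and $L^p[0,1]$ ($p>2$) in $L^2[0,1]$, the test functions and the Schwartz functions in $L^2(\R^n)$, and the domain of any unbounded, closed, densely defined operator on a separable Hilbert space.

\section{Proof of Main Theorem}

\subsection*{To show {\rm(i)}.}

Fix a state $s$ on $\f(S)$, and put $\mu(A):=s(A^{\oc S\oc S})$ for every linear subspace $A$ of $S$. If $A\perp B$, then $A^{\oc S\oc S}$ and $B^{\oc S\oc S}$ are orthogonal and their join is $(A+B)^{\oc S\oc S}$. Hence
\begin{equation}\label{e:add}
\mu(A\oplus B)=\mu(A)+\mu(B).
\end{equation}
If $X$ is a MONS of $M\in\f(S)$, then $(\spn X\oplus M^{\oc S})^{\oc S}=X^{\oc S}\cap M=\{0\}$. So $\mu(\spn X)+s(M^{\oc S})=1$, that is,
\begin{equation}\label{e:mons}
\mu(\spn X)=s(M).
\end{equation}

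By a \emph{block system} we mean a family $\mathcal B=(B_i)$ of pairwise orthogonal finite dimensional subspaces of $S$. A linear subspace is \emph{$\mathcal B$-diagonal} if it equals $\sum_iA_i$ for some linear subspaces $A_i\subseteq B_i$. On the diagonal subspaces of a single block system, the incompleteness of $S$ causes no trouble.

\begin{lem}\label{block}
For every block system $\mathcal B$ there is a state $\psi$ on $B(H)$ such that $\psi(P_A)=\mu(A)$ for all $\mathcal B$-diagonal $A$.
\end{lem}
\begin{proof}
A diagonal subspace stays diagonal when we discard zero blocks, add new blocks, or merge blocks in finite groups. After adding one-dimensional blocks by Zorn's lemma we may assume that $(\sum_iB_i)^{\oc S}=\{0\}$. We may also assume that $\dim B_i\ge3$ for all $i$. Indeed, if there are infinitely many nonzero blocks we merge them in threes, and otherwise their sum is $S$ and we merge them all.

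Let $\mathcal M$ be the algebra of Theorem \ref{gleason}. For a projection $p=(p_i)$ in $\mathcal M$ put $m(p):=\mu(\sum_ip_iB_i)$. Then $m(I)=1$, and $m$ is additive by \eqref{e:add}. So $m$ extends to a state $\psi_0$ on $\mathcal M$, and we define $\psi(T):=\psi_0\bigl((P_{B_i}T|_{B_i})_i\bigr)$.
\end{proof}

Several given subspaces $M_1,\dots,M_r$ of $S$ need not be diagonal for a common block system. The next lemma shows that they become so after a part of each has been removed. Moreover, this can be done in $N$ ways whose removed parts are almost orthogonal to each other. Cutting a rapidly increasing chain of finite dimensional spaces along residue classes, as here and in Proposition \ref{split}, is familiar from work on the Calkin algebra (see, for example, \cite{Fa}). There one obtains block diagonality up to a compact error. We need it exactly, and inside $S$, since no continuity of $s$ is available.

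\begin{lem}\label{cut}
Let $M_j=\spn X_j$ for orthonormal systems $X_1,\dots,X_r$ in $S$, let $N\in\N$ and let $0<\delta<1$. For $1\le j\le r$ and $1\le\nu\le N$ there are block systems $\mathcal B^\nu$, $\mathcal C_j^\nu$ and linear subspaces $A_j^\nu$, $L_j^\nu$, $Q_j^\nu$ of $M_j$ such that:
\begin{enumerate}[{\rm(a)}]
\item $M_j=A_j^\nu\oplus L_j^\nu=Q_j^1\oplus\dots\oplus Q_j^N$;
\item $A_1^\nu,\dots,A_r^\nu$ are $\mathcal B^\nu$-diagonal;
\item $L_j^\nu$ and $Q_j^\nu$ are $\mathcal C_j^\nu$-diagonal;
\item $\Vert y-P_{Q_j^\nu}y\Vert\le\delta\Vert y\Vert$ for all $y\in L_j^\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
First suppose that every $X_j$ is countable. We choose finite dimensional subspaces $M_j(n)$ of $M_j$, for $n\in\Z$, which increase with $n$, are zero for $n\le0$ and have union $M_j$. Writing $W(n):=M_1(n)+\dots+M_r(n)$, we require that
\begin{equation}\label{e:fast}
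\Vert x-P_{M_j(n+1)}x\Vert\le\delta\Vert x\Vert\qquad\text{for all }x\in P_{M_j}W(n).
\end{equation}
This can be arranged by recursion on $n$: as $P_{M_j}W(n)$ is a finite dimensional subspace of $\overline{M_j}$, it suffices to let $M_j(n+1)$ be the span of a large enough finite subset of $X_j$. Define
\begin{align*}
B(n)&:=W(n+N)\ominus W(n), & C_j(n)&:=M_j(n+N)\ominus M_j(n),\\
A_j(n)&:=M_j(n+N)\cap W(n)^{\oc H}, & Q_j(n)&:=M_j(n+1)\ominus M_j(n).
\end{align*}
Then $A_j(n)\subseteq B(n)\cap C_j(n)$ and $Q_j(n)\subseteq C_j(n)$. Let $L_j(n):=C_j(n)\ominus A_j(n)$.

We claim that
\begin{equation}\label{e:near}
\Vert y-P_{Q_j(n)}y\Vert\le\delta\Vert y\Vert\qquad\text{for all }y\in L_j(n).
\end{equation}
The orthogonal complement of $A_j(n)$ in $M_j(n+N)$ is $P_{M_j(n+N)}W(n)$. Hence $y=P_{M_j(n+N)}x$ for some $x\in P_{M_j}W(n)$. Since $y\perp M_j(n)$, we have
\[P_{Q_j(n)}y=P_{M_j(n+1)}y=P_{M_j(n+1)}x.\]
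So by \eqref{e:fast},
\[\Vert P_{Q_j(n)}y\Vert^2\ge(1-\delta^2)\Vert x\Vert^2\ge(1-\delta^2)\Vert y\Vert^2,\]
which is \eqref{e:near}.

Now fix $\nu$ and let $n$ run through the integers congruent to $\nu$ modulo $N$. The families $\mathcal B^\nu:=(B(n))_n$ and $\mathcal C_j^\nu:=(C_j(n))_n$ are block systems, and $\sum_nC_j(n)=M_j$. Put
\[A_j^\nu:=\sum_nA_j(n),\qquad L_j^\nu:=\sum_nL_j(n),\qquad Q_j^\nu:=\sum_nQ_j(n).\]
Properties {\rm(a)}, {\rm(b)} and {\rm(c)} hold by construction. Property {\rm(d)} follows from \eqref{e:near}, because $L_j(n)$ and $Q_j(n)$ both lie in $C_j(n)$ and these blocks are pairwise orthogonal.

In general, partition $X_1\cup\dots\cup X_r$ into sets $Z_\alpha$ as in Lemma \ref{components}. For each $\alpha$ apply the countable case to $X_1\cap Z_\alpha,\dots,X_r\cap Z_\alpha$. All the subspaces so obtained lie in $\spn Z_\alpha$, and these spans are pairwise orthogonal. So {\rm(a)}--{\rm(d)} are preserved when we take unions of the block systems and sums of the subspaces over $\alpha$.
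\end{proof}

\begin{prop}\label{dominate}
There is a state $\varphi$ on $B(H)$ such that $\varphi(P_X)\ge\mu(\spn X)$ for every orthonormal system $X\subseteq S$.
\end{prop}
\begin{proof}
By weak$^*$ compactness it suffices to find, for orthonormal systems $X_1,\dots,X_r\subseteq S$ and $\varepsilon>0$, a state $\psi$ with $\psi(P_{X_j})\ge\mu(\spn X_j)-\varepsilon$ for all $j$. Apply Lemma \ref{cut} with $N$ and $\delta$ such that $r(1/N+2\delta)\le\varepsilon$.

Let $p$ and $q$ be the projections onto the closures of $L_j^\nu$ and $Q_j^\nu$. By {\rm(d)}, $\Vert p-pq\Vert=\Vert p-qp\Vert\le\delta$. So $\Vert p-qpq\Vert\le2\delta$, and $p\le qpq+2\delta I\le q+2\delta I$. By {\rm(c)} and Lemma \ref{block}, applied to $\mathcal C_j^\nu$, this yields
\[\mu(L_j^\nu)\le\mu(Q_j^\nu)+2\delta.\]
By {\rm(a)} and \eqref{e:add} we have $\sum_\nu\mu(Q_j^\nu)=\mu(M_j)\le1$. Therefore
\[\frac1N\sum_{\nu=1}^N\sum_{j=1}^r\mu(L_j^\nu)\le r\Bigl(\frac1N+2\delta\Bigr)\le\varepsilon,\]
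and there is a single $\nu$ such that $\mu(L_j^\nu)\le\varepsilon$ for all $j$. Let $\psi$ be the state that Lemma \ref{block} provides for $\mathcal B^\nu$. By {\rm(b)} and {\rm(a)},
\[\psi(P_{X_j})\ge\psi(P_{A_j^\nu})=\mu(A_j^\nu)=\mu(M_j)-\mu(L_j^\nu)\ge\mu(M_j)-\varepsilon.\qedhere\]
\end{proof}

Let $\varphi$ be the state of Proposition \ref{dominate}. If $M_i$ and $X_i$ ($i=1,2,3$) are as in the definition of $\Phi(S)$, then \eqref{e:mons} gives
\[1\ge\sum_i\varphi(P_{M_i})\ge\sum_i\varphi(P_{X_i})\ge\sum_is(M_i)=1.\]
So $\varphi\in\Phi(S)$. The last two inequalities hold term by term, so also $\varphi(P_{M_i})=s(M_i)$. Taking the triple $(M,M^{\oc S},\{0\})$ we get $s=s_\varphi$.

Together with Proposition \ref{easy} this shows that $\varphi\mapsto s_\varphi$ is a bijection from $\Phi(S)$ onto the state space of $\f(S)$. It is affine and continuous, and it is a homeomorphism because $\Phi(S)$ is compact.

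\subsection*{To show {\rm(ii)}.}

The implications ${\rm(d)}\Rightarrow{\rm(b)}\Rightarrow{\rm(a)}$ are in Proposition \ref{easy}, and ${\rm(b)}\Rightarrow{\rm(c)}$ is the case $(S,\{0\},\{0\})$ of \eqref{e:parseval}.

$({\rm(c)}\Rightarrow{\rm(d)})$. Let $K$ avoid $S$, and take $K_i$ and $X_i$ from Proposition \ref{split}. Since $X_i^{\oc S}=K_i\cap S=\{0\}$, both $X_0$ and $X_1$ are MONSs of $S$. So $\varphi(P_K)=0$ by \eqref{e:split}.

$({\rm(a)}\Rightarrow{\rm(b)})$. By part {\rm(i)} there is $\psi\in\Phi(S)$ with $s_\psi=s_\varphi$. For every orthonormal system $X\subseteq S$, Proposition \ref{easy} gives
\[\varphi(P_X)\le s_\varphi(X^{\oc S\oc S})=s_\psi(X^{\oc S\oc S})=\psi(P_X).\]
By \eqref{e:split} it follows that $\varphi(P)\ge\psi(P)$ for every projection $P$ on $H$. Applying this to $I-P$ as well, we obtain $\varphi=\psi$.

\subsection*{To show {\rm(iii)}.}

\begin{lem}\label{decay}
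If $S$ is not barrelled, there is an orthonormal sequence $(u_k)$ in $S$ such that $\sup_k4^k|\langle x,u_k\rangle|<\infty$ for every $x\in S$.
\end{lem}
\begin{proof}
There are $w_n\in H$ with $\Vert w_n\Vert\to\infty$ and $\sup_n|\langle x,w_n\rangle|<\infty$ for all $x\in S$. Changing each $w_n$ by a vector of norm at most $1$, we may assume that $0\ne w_n\in S$. Dividing $w_n$ by $\Vert w_n\Vert^{1/2}$, we may assume in addition that $\langle x,w_n\rangle\to0$ for all $x\in S$.

Suppose that $u_1,\dots,u_{k-1}\in S$ have been chosen, and let $F$ be their span. Then $P_Fw_n\to0$. So for some $n$ we have $\Vert P_Fw_n\Vert\le1$ and $\Vert w_n-P_Fw_n\Vert\ge4^k$. Let $u_k$ be the normalization of $w_n-P_Fw_n$. Then $4^k|\langle x,u_k\rangle|\le\sup_n|\langle x,w_n\rangle|+\Vert x\Vert$ for all $x\in S$.
\end{proof}

Suppose that $S$ is separable and not barrelled, and that $\f(S)$ has a state. By parts {\rm(i)} and {\rm(ii)} there is a state $\varphi$ on $B(H)$ satisfying {\rm(ii)(d)}. Take $(u_k)$ as in the lemma. For an infinite set $J\subseteq\N$ let $U_J:=\overline{\spn}\,\{u_k:k\in J\}$. We claim that $\varphi(P_{U_J})=1$.

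Partition $J$ into infinite sets $J_1,J_2,\dots$, and let $Z\subseteq U_J$ be the closed span of the pairwise orthogonal vectors $\sum_{k\in J_m}2^{-k}u_k$ ($m\in\N$). Since $H$ is separable there is a linear isometry $V:U_J^{\oc H}\to Z$. The subspaces
\[G_\pm:=\{x\pm Vx:x\in U_J^{\oc H}\}\]
are closed and mutually orthogonal, and their sum contains $U_J^{\oc H}$. For each nonzero $y\in G_\pm$ there are $m$ and $c\ne0$ such that $\langle y,u_k\rangle=c\,2^{-k}$ for all $k\in J_m$. By the lemma, $y\notin S$. So $G_+$ and $G_-$ avoid $S$, and
\[\varphi(I-P_{U_J})\le\varphi(P_{G_+})+\varphi(P_{G_-})=0.\]
This proves the claim. Taking for $J$ the even and then the odd integers, we get two orthogonal projections on which $\varphi$ equals $1$. This is a contradiction.

\subsection*{To show {\rm(iv)}.}

Let $S$ be a proper dense subspace of $H$ and let $\varphi\in\Phi(S)$. By part {\rm(ii)}, $\varphi(P_{\{u\}})=0$ for every unit vector $u\notin S$. These vectors are dense in the unit sphere, so $\varphi$ vanishes on all projections of rank one. Hence $\Phi(S)$ is a closed face consisting of singular states.

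Conversely, let $\Phi$ be a closed face of the set of singular states. By part {\rm(iii)} the empty face is obtained from a copy of $c_{00}$, so let $\Phi\neq\emptyset$. Let $\mathcal J$ be the family of closed linear subspaces $K$ of $H$ such that $\varphi(P_K)=0$ for all $\varphi\in\Phi$. Then
\begin{equation}\label{e:face}
\Phi=\{\varphi:\varphi\text{ is a state on $B(H)$ and }\varphi(P_K)=0\ \forall K\in\mathcal J\}.
\end{equation}
To see this, note that $\Phi$ is also a closed face of the state space of $B(H)$, and let $\mathcal N$ be as in Theorem \ref{faces}. For $T\in\mathcal N$ and $\varepsilon>0$, the spectral projection $P$ of $T^*T$ belonging to $[\varepsilon,\infty)$ satisfies $\varepsilon P\le T^*T\le\varepsilon I+\Vert T\Vert^2P$. By the first inequality the range of $P$ is in $\mathcal J$. By the second, every state in the right-hand side of \eqref{e:face} vanishes at $T^*T$. So Theorem \ref{faces} gives \eqref{e:face}.

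All finite dimensional subspaces belong to $\mathcal J$, and every member of $\mathcal J$ has infinite codimension. We shall construct $S$ so that it meets every closed subspace outside $\mathcal J$ and is avoided by a compact perturbation of every member of $\mathcal J$. The construction is a transfinite recursion over the closed subspaces of $H$, a method used for other purposes in \cite{PtWe, BCW}. Its two kinds of steps are given by the following lemma, in which $\mathfrak c=2^{\aleph_0}$.

\begin{lem}\label{steps}
Let $Y$ be a linear subspace of $H$ of Hamel dimension less than $\mathfrak c$, and let $K$ be a closed linear subspace of $H$.
\begin{enumerate}[{\rm(i)}]
\item If $K\in\mathcal J$, there is $G\in\mathcal J$ such that $G\cap Y=\{0\}$ and $P_G-P_K$ is compact, with $G\ne\{0\}$ if $K\neq\{0\}$.
\item If $K\notin\mathcal J$ and $\mathcal G\subseteq\mathcal J$ has cardinality less than $\mathfrak c$, there is a nonzero $x\in K$ such that $x\notin G+Y$ for all $G\in\mathcal G$.
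\end{enumerate}
\end{lem}
\begin{proof}
{\rm(i)}~Identify $K^{\oc H}$ with the Hilbert sum of a sequence of copies of $\ell_2$. For $0<t<1/2$ let $R_t:=\{(y,ty,t^2y,\dots):y\in\ell_2\}$. These subspaces are closed and infinite dimensional, and by the Vandermonde determinant their sum is direct. Since $(I-P_K)Y$ has Hamel dimension less than $\mathfrak c$, it meets some $R_t$ trivially.

Choose an injective compact operator $T:K\to R_t$, and let $G:=\{x+Tx:x\in K\}$. If $x+Tx\in Y$, then $Tx\in R_t\cap(I-P_K)Y$, and so $x=0$. Let $\iota:K\to H$ be the inclusion. The operator $W:=(\iota+T)(I_K+T^*T)^{-1/2}$ is an isometry of $K$ onto $G$, and $W-\iota$ is compact. So $P_G-P_K=WW^*-\iota\iota^*$ is compact. As the states in $\Phi$ are singular, $G\in\mathcal J$.

{\rm(ii)}~The space $K$ is infinite dimensional. Let $(e_m)_{m\ge0}$ be an ONB of $K$, and put $x_t:=\sum_mt^me_m$ for $0<t<1/2$. By the identity theorem for power series, any infinitely many of these vectors span a dense subspace of $K$. If $G\in\mathcal G$ and $F\subseteq H$ is finite dimensional, then $G+F$ is closed and belongs to $\mathcal J$. It therefore does not contain $K$, and so it contains only finitely many $x_t$. Let $F$ range over the spans of the finite subsets of a Hamel basis of $Y$. There are fewer than $\mathfrak c$ pairs $(G,F)$, so some $x_t$ lies in none of the spaces $G+F$.
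\end{proof}

List the closed linear subspaces of $H$ as $(K_\alpha)_{\alpha<\mathfrak c}$. We define increasing linear subspaces $S_\alpha$, of Hamel dimension at most $|\alpha|+\aleph_0$, and spaces $G_\alpha\in\mathcal J$, such that $G_\beta\cap S_\alpha=\{0\}$ whenever $\beta<\alpha$. Let $S_0$ be dense and of countable Hamel dimension, and take unions at limit ordinals. Suppose that $S_\alpha$ and $(G_\beta)_{\beta<\alpha}$ are given.

\noindent\emph{Case 1.} If $K_\alpha\in\mathcal J$, let $G_\alpha$ be given by Lemma \ref{steps}~{\rm(i)} for $K_\alpha$ and $Y=S_\alpha$, and put $S_{\alpha+1}:=S_\alpha$.

\noindent\emph{Case 2.} If $K_\alpha\notin\mathcal J$, let $x\in K_\alpha$ be given by Lemma \ref{steps}~{\rm(ii)} for $Y=S_\alpha$ and $\mathcal G=\{G_\beta:\beta<\alpha\}$. Put $S_{\alpha+1}:=S_\alpha+\spn\{x\}$ and $G_\alpha:=\{0\}$. Since $x\notin G_\beta+S_\alpha$, we still have $G_\beta\cap S_{\alpha+1}=\{0\}$.

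Let $S:=\bigcup_\alpha S_\alpha$. Every $G_\alpha$ avoids $S$, and some of them are nonzero, so $S$ is a proper dense subspace. By Case 2 every closed subspace avoiding $S$ belongs to $\mathcal J$. So $\Phi\subseteq\Phi(S)$ by part {\rm(ii)}. On the other hand, every $\varphi\in\Phi(S)$ is singular and vanishes at every $P_{G_\alpha}$. By Case 1 it vanishes at $P_K$ for all $K\in\mathcal J$, and \eqref{e:face} gives $\varphi\in\Phi$. Thus $\Phi(S)=\Phi$, and the Main Theorem is proved.

\section{Remarks}

\begin{rem}
Let $S$ be incomplete and have an ONB. The first paragraph of the proof of {\rm(iv)} applies to $S$ and shows that $\Phi(S)$ consists of singular states. For such spaces this recovers the theorem of \cite{BuCh}. By {\rm(ii)}, $\Phi(S)$ contains all singular states if and only if $S$ is strongly dense. This is the description in \cite{ChDv2} together with its converse. So the strongly dense spaces account for the largest of the faces in {\rm(iv)}. At the other extreme, a pure state of the Calkin algebra forms a closed face by itself. Hence \emph{there are separable pre-Hilbert spaces $S$ of infinite dimension for which $\f(S)$ has exactly one state}.
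\end{rem}

\begin{rem}
The condition in Corollary \ref{criterion} does not mention orthogonality. For a separable $S$, the existence of a state on $\f(S)$ is therefore unaffected when the inner product is replaced by an equivalent one.
\end{rem}

\begin{rem}
Part {\rm(i)} requires neither separability nor an ONB. In {\rm(ii)} the ONB enters only through Proposition \ref{split}. Without it we have proved only ${\rm(d)}\Rightarrow{\rm(b)}$, ${\rm(b)}\Rightarrow{\rm(a)}$ and ${\rm(b)}\Rightarrow{\rm(c)}$.

Separability cannot be dropped from {\rm(iii)}. The space $S=c_{00}\oplus\ell_2(\omega_1)$ is not barrelled. If $K$ avoids $S$, then $K\cap\ell_2(\omega_1)=\{0\}$, so $P_Kc_{00}$ is dense in $K$ and $K$ is separable. Let $\varphi$ be a cluster point, as $\alpha\to\omega_1$, of the vector states given by the unit vectors $e_\alpha$ of $\ell_2(\omega_1)$. Then $\varphi$ vanishes on all projections with separable range, and so $s_\varphi$ is a state on $\f(S)$.
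\end{rem}

Dense hyperplanes, and the spaces built by the recursion above, are obtained from the axiom of choice. In view of Corollary \ref{ptak} one might expect Pt\'ak's question to have an affirmative answer for every Borel subspace of $\ell_2$. The last example shows that it does not. It uses sets of well approximable points of a kind familiar from the work of Erd\H os and Volkmann \cite{ErVo}.

\begin{exmp}
\emph{A proper dense Borel linear subspace $S$ of the real space $H=\ell_2$ which is strongly dense, so that $\f(S)$ has states.}

Let $D$ be a countable dense subset of $H$. For $f=(f_1,\dots,f_d)\in D^d$ define $T_f:H\to\R^d$ by $T_fx:=(\langle x,f_i\rangle)_{i\le d}$. Let $(f^j)_{j\ge1}$ list $\bigcup_{d\ge1}D^d$ with every tuple repeated infinitely often. Put $\delta_1:=1/2$ and $\delta_{j+1}:=\delta_j^{4j}$, so that $\sum_{i>j}\sqrt{\delta_i}\le2\delta_j^{2j}$. For $f\in D^d$ let
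\[E_f:=\{y\in\R^d:\dist(y,\delta_j\Z^d)\le\delta_j^{j}\text{ for all but finitely many $j$ with }f^j=f\},\]
and let $E_{f,m}$ be the set of linear combinations of $m$ elements of $E_f$. These sets are $\sigma$-compact.

If $d>m$, then $E_{f,m}$ is Lebesgue null, and hence meagre. To see this, fix a bound for the $m$ coefficients and the $m$ vectors. For all large $j$ with $f^j=f$, each resulting combination lies in a fixed ball and within $O(\delta_j^j)$ of one of $O(\delta_j^{-dm})$ subspaces of dimension at most $m$, namely those spanned by $m$ bounded points of $\delta_j\Z^d$. The set of such points has volume $O(\delta_j^{j(d-m)-dm})$, which tends to $0$, and Fatou's lemma applies.

Let $S$ consist of those $x\in H$ for which there is $m\ge1$ such that, for every $d$, the set $\{f\in D^d:T_fx\in E_{f,m}\}$ contains a dense, relatively open subset of $D^d$. Since $E_{f,m}+E_{f,n}\subseteq E_{f,m+n}$, this is a linear subspace. It is Borel because $D^d$ is countable and has a countable base. Every $x\in S$ lies in $T_f^{-1}(E_{f,m})$ for some $m$ and some linearly independent $f\in D^{m+1}$. These countably many sets are meagre, as $T_f$ is then continuous and open. So $S\ne H$.

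It remains to show that $S\cap K$ is dense in $K$ for every infinite dimensional closed subspace $K$ of $H$. Start from any $x_0\in K$ and any $j_0$. At step $j=j_0,j_0+1,\dots$ add to the current vector an element of $K$ of norm at most $\sqrt{\delta_j}$ so that $T_{f^j}$ maps the sum into $\delta_j\Z^d$, where $d$ is the length of $f^j$. If this is impossible, add nothing. The process converges to some $x\in K$, which is as close to $x_0$ as we wish if $j_0$ is large.

Suppose that $f\in D^d$ satisfies $T_fK=\R^d$. At the steps $j$ with $f^j=f$ a correction of norm $O(\delta_j)$ suffices, so it is possible for all large such $j$. The later steps change the image under $T_f$ by at most $2\Vert T_f\Vert\delta_j^{2j}$, which is eventually at most $\delta_j^j$. Hence $T_fx\in E_f$. Finally, $T_fK=\R^d$ means that $P_Kf_1,\dots,P_Kf_d$ are linearly independent, and this holds on a dense open subset of $D^d$. So $x\in S$, with $m=1$.
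\end{exmp}

\end{document}
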